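# Statistical and Computational Limits for Estimating General Hypergraphons

Claude

*Autonomous unpublished manuscript*

## Abstract

An exchangeable binary tensor of order $m$ is generated by a hypergraphon, a function of $2^m-2$ latent variables. Known estimation rates cover simple hypergraphons, which use only $m$ of these variables. We treat the general model for $d$-dimensional tensors of every order $m\ge3$. We determine the minimax rate over $\alpha$-Hölder hypergraphons and give a polynomial-time estimator that is consistent for every hypergraphon. We then locate a large statistical-computational gap, with hardness measured by low-degree polynomials. For order three and $\alpha>1/2$, a semidefinite program attains mean squared error $d^{-\alpha/(2\alpha+1)}$, and low-degree estimators cannot improve this exponent. For block hypergraphons of any order, the upper and lower bounds meet at $d^{-m/(2^m-2)}$, whereas the minimax rate is $d^{-1}$. This exponent comes from an extremal property of the cross-polytope.

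*Keywords:* Tensor estimation, exchangeable array, hypergraphon, minimax rate, statistical-computational gap.

## 1 Introduction

A tensor that records interactions among triples often reflects relations among pairs. Whether three researchers write a paper together depends on their individual interests, and also on which of them know each other. Usually neither is observed.

Lee and Wang (2021) model the first effect. Each index has an unknown position in $[0,1]$, and the signal is a smooth function of $m$ positions. They find the minimax rate and attain it in polynomial time under monotonicity. As they point out, their model corresponds to a *simple* hypergraphon. A general hypergraphon has $2^m-2$ arguments. For $m=3$ it generates data by

$$
\mathbb P\big(Y(i,j,l)=1\mid\xi\big)=\Theta(i,j,l)=f(\xi_i,\xi_j,\xi_l,\xi_{ij},\xi_{il},\xi_{jl}),
$$

where the $\xi$'s are independent, uniform and unobserved. By the Aldous–Hoover theorem, every exchangeable random uniform hypergraph on $\mathbb N$ is a mixture of general hypergraphon models (Hoover, 1979; Aldous, 1981). Thus this is the full analogue of the graphon model. We ask how well $\Theta$ can be estimated in it, with and without computational constraints.

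### 1.1 Our contributions

Throughout, $m\ge3$ and

$$
q=2^m-2,\qquad \gamma=m/q .
$$

| Model | Minimax rate | Polynomial-time rate | Low-degree lower bound |
|---|---|---|---|
| Simple, $\alpha$-smooth (Lee and Wang) | $d^{-\frac{2m\alpha}{m+2\alpha}}\vee d^{-(m-1)}$ | the same, under monotonicity | |
| General, $\alpha$-smooth, $m=3$ | $d^{-\frac{3\alpha}{3+\alpha}}\vee d^{-1}$ | $d^{-\frac{\alpha}{2\alpha+1}}$ | $d^{-\frac{\alpha}{2\alpha+1}}$ |
| General, $k$ blocks, $m=3$, $4\le k\le d^{1/4}$ | $d^{-1}$ | $k/\sqrt d$ | $k/\sqrt d$ |
| General, fixed $k\ge\max(m,4)$ blocks, any $m$ | $d^{-1}$ | $d^{-\gamma}$ | $d^{-\gamma}$ |
| General, $\alpha$-smooth, any $m$ | $d^{-\frac{2m\alpha}{q+2\alpha}}\vee d^{-1}$ | $d^{-\frac{2^{1-m}\alpha}{q+2\alpha}}$ | $d^{-\frac{2\alpha\gamma}{2\alpha+1}}$ |

*Table 1: Mean squared error, without logarithmic factors. The last four rows are proved here. In the smooth rows, the computational columns assume $\alpha\ge1/2$.*

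First, we find the minimax rate for every order and smoothness level (Theorem 1). It has a phase transition at $\alpha=(2^{m-1}-1)/(m-1)$.

Second, we prove that low-degree polynomial estimators are much slower (Theorem 2). The gap persists at arbitrarily high smoothness, and the computational exponent $\gamma$ decays exponentially with the order.

Third, we give three polynomial-time algorithms. A tuning-free convex program is consistent for every measurable hypergraphon (Theorem 3). A semidefinite program matches the lower bound at order three for all $\alpha\ge1/2$ (Theorem 4). A spectral descent algorithm matches it for block hypergraphons of every order (Theorem 5). None assumes monotonicity, an eigengap or separation between blocks.

Our hardness result concerns low-degree polynomials and is not a reduction from a complexity assumption. For smooth hypergraphons of order $m\ge4$, our computational bounds do not match.

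### 1.2 Related work

**Smooth tensors and simple hypergraphons.** The closest works are Balasubramanian (2021) and Lee and Wang (2021, 2023). Their latent variables are attached to single indices. Balasubramanian describes the general model and restricts to the simple one for tractability. Kallenberg (1999) gives asymptotic estimation results for exchangeable arrays in a weaker sense than recovery of $\Theta$. We know of no earlier rates for estimating $\Theta$ in the general model.

**Graphons.** For $m=2$, Gao, Lu and Zhou (2015) found the minimax rate. Chatterjee (2015) showed that singular value thresholding is consistent for every graphon, Xu (2018) obtained its rates, and Luo and Gao (2024) proved low-degree lower bounds. Our Theorem 1 follows the least-squares strategy of Gao, Lu and Zhou and of Lee and Wang. Theorem 3 is the hypergraph counterpart of Chatterjee's result.

**Hypergraph regularity.** General hypergraphons are the limits of dense hypergraphs (Elek and Szegedy, 2012). We borrow box norms, dual functions and energy arguments from regularity theory (Gowers, 2007, 2010; Green and Tao, 2010). Algorithmic regularity lemmas (Haxell, Nagle and Rödl, 2008) decompose a given hypergraph, but their bounds do not give polynomial error rates.

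**Low-degree polynomials and simplicial complexes.** We use the cumulant method of Schramm and Wein (2022). We control the cumulants through the balanced lower bound theorem of Goff, Klee and Novik (2011) and Klee and Novik (2016), in the form proved by Oba (2023) using ideas of Fogelsanger (1988). At order three, our scales $d^{-1}$ and $d^{-1/2}$ parallel the thresholds for homological and simple connectivity of random 2-complexes (Linial and Meshulam, 2006; Babson, Hoffman and Kahle, 2011).

### 1.3 Notation and organization

We write $\operatorname{avg}$ for an average over a finite set. The norm $\|\cdot\|_2$ is the root mean square of an array or function, with inner product $\langle\cdot,\cdot\rangle$. The unnormalized Euclidean, operator and nuclear norms are $\|\cdot\|_F$, $\|\cdot\|$ and $\|\cdot\|_*$. Constants, including those in $\lesssim$ and $\asymp$, depend only on $m$ and the smoothness parameters. We assume that $d$ exceeds such a constant. Convex programs and singular value decompositions are treated as exact; inverse-polynomial accuracy suffices.

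For $m$-tuples $i,j$ and $S\subseteq[m]$, put $i_S=\{i_a:a\in S\}$. Let $[i,j]_S$ be the tuple with entries $j_a$ for $a\in S$ and $i_a$ otherwise.

Sections 2 and 3 introduce the model and its approximation. Section 4 gives the statistical limits and Section 5 the computational results. Section 6 concludes. The proofs are in the Appendix.

## 2 Smooth tensor model with latent variables on subsets

Let $\mathcal S$ be the family of the $q$ nonempty proper subsets of $[m]$. A function on $[0,1]^{\mathcal S}$ is *symmetric* if it is invariant under the coordinate permutations induced by permutations of $[m]$. A *hypergraphon* is a symmetric measurable function $f:[0,1]^{\mathcal S}\to[0,1]$.

Draw independent uniform variables $\xi_A\in[0,1]$ for all $A\subset[d]$ with $1\le|A|\le m-1$. For a tuple $i$ of distinct vertices and a function $g$, write

$$
\xi(i)=(\xi_{i_S})_{S\in\mathcal S},\qquad \Theta_g(i)=g(\xi(i)).
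$$

The signal is $\Theta=\Theta_f$. We identify an $m$-set $e$ with its increasing ordering. Given $\xi$, we observe independent variables

$$
Y(e)\sim\operatorname{Bernoulli}(\Theta(e)),\qquad e\subset[d],\ |e|=m. \tag{1}
$$

We regard $Y$ as a symmetric tensor and put $W=Y-\Theta$. The risk of an estimator is

$$
\operatorname{Risk}(\hat\Theta,f)=\mathbb E\operatorname{avg}_e\big(\hat\Theta(e)-\Theta(e)\big)^2 .
$$

**Definition 1 (Hölder hypergraphons).** Let $\alpha,L>0$ and $\ell=\lceil\alpha\rceil-1$. The class $\mathcal F(\alpha,L)$ consists of hypergraphons whose partial derivatives of orders $1,\dots,\ell$ are bounded by $L$, and whose derivatives of order $\ell$ are $(\alpha-\ell)$-Hölder with constant $L$.

**Example 1 (Balanced triples).** Give each pair an independent random sign $s_{ij}$, and let $\Theta(i,j,l)=\frac12+\frac14s_{ij}s_{il}s_{jl}$. Let $M$ be the $d\times d^2$ unfolding of $\Theta-\frac12$, with zeros at repeated indices. The diagonal entries of $MM^\top$ are $O(d^2)$, and its other entries have second moment $O(d^2)$. Hence $\mathbb E\|MM^\top\|_F^2=O(d^5)$. The largest $r$ squared singular values of $M$ therefore have expected sum $O(\sqrt r\,d^{5/2})$, out of a total of order $d^3$. So no bounded tensor of unfolding rank $o(d)$ approximates $\Theta$. This rules out estimators that group the vertices into $o(d)$ blocks.

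**Remark 1 (Gaussian noise).** If $Y(e)=\Theta(e)+N(0,1)$, then $\mathbf 1\{Y(e)>0\}$ follows (1) with $f$ composed with the normal distribution function. This composition preserves our classes up to the value of $L$, and has a Lipschitz inverse on the relevant range. All our upper bounds therefore hold under Gaussian noise.

## 3 Block-wise approximation

Divide $[0,1]$ into $k$ equal intervals. This divides $[0,1]^{\mathcal S}$ into $k^q$ *cells*. A *step function* is constant on each cell.

**Definition 2 (Block hypergraphons).** The class $\mathcal B(k)$ consists of the hypergraphons that are step functions.

In this model every vertex, pair, and larger set up to size $m-1$ has one of $k$ hidden labels. The usual tensor block model uses only the vertex labels. Averaging over cells shows that every hypergraphon is an $L^2$ limit of block hypergraphons.

Let $\mathcal V(k,\ell)$ be the space of functions that, on each cell, are polynomials of degree at most $\ell$ in each variable. Taylor expansion on each cell gives

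$$
\inf_{g\in\mathcal V(k,\ell)}\|f-g\|_\infty\lesssim k^{-\alpha},\qquad f\in\mathcal F(\alpha,L),\quad \ell=\lceil\alpha\rceil-1. \tag{2}
$$

## 4 Statistical limits via least squares

For a finite set $\mathcal X\subset[0,1]$, the least-squares estimator minimizes $\sum_e(Y(e)-g(x(e)))^2$ over $g\in\mathcal V(k,\ell)$ and all latent assignments $x_A\in\mathcal X$. It returns the fitted values.

**Theorem 1 (Minimax rates).** For every $\alpha,L>0$,

$$
\inf_{\hat\Theta}\sup_{f\in\mathcal F(\alpha,L)}\operatorname{Risk}(\hat\Theta,f)\asymp d^{-\frac{2m\alpha}{q+2\alpha}}\vee\frac{\log d}{d}.
$$

For $\max(m,4)\le k\le d^\gamma$,

$$
\inf_{\hat\Theta}\sup_{f\in\mathcal B(k)}\operatorname{Risk}(\hat\Theta,f)\asymp\frac{k^q}{d^m}\vee\frac{\log k}{d}.
$$

Least squares attains both rates.

**Remark 2 (Phase transition).** The first term is the cost of regression in $q$ variables. The second is the cost of the latent variables on $(m-1)$-sets, each of which affects about $d$ observations. It dominates when $\alpha\ge(2^{m-1}-1)/(m-1)$.

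## 5 Computational limits and polynomial-time algorithms

### 5.1 Limits for low-degree polynomials

An estimator has degree at most $D$ if each of its entries is a polynomial of degree at most $D$ in $Y$. Failure at polylogarithmic degree is a standard form of evidence for computational hardness.

**Theorem 2 (Low-degree lower bound).** Let $D\ge1$. For $\alpha\ge1/2$,

$$
\inf_{\deg\hat\Theta\le D}\ \sup_{f\in\mathcal F(\alpha,L)}\operatorname{Risk}(\hat\Theta,f)\gtrsim D^{-(m+2)}\,d^{-\frac{2\alpha\gamma}{2\alpha+1}} .
$$

For $\max(m,4)\le k\le d^{\gamma/2}$,

$$
\inf_{\deg\hat\Theta\le D}\ \sup_{f\in\mathcal B(k)}\operatorname{Risk}(\hat\Theta,f)\gtrsim D^{-(m+2)}\,k\,d^{-\gamma}.
$$

The proof uses a single $f$, so the bound holds even when the hypergraphon is known. At polylogarithmic degree, both bounds exceed the minimax rates by a power of $d$.

The exponent comes from the following inequality. Color the vertices with $m$ colors, and call an $m$-set *rainbow* if it contains every color. Let $\partial e$ be the indicator vector, over $\mathbb F_2$, of the $(m-1)$-subsets of $e$. Call a list of $m$-sets *connected* if it cannot be split into two nonempty sublists whose vectors $\partial e$ span subspaces that meet only at zero.

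**Lemma 1 (Vertices versus rank).** Suppose a connected list of rainbow $m$-sets covers $v$ vertices and its vectors $\partial e$ have rank $r$. Then $v-m\le\gamma(r-1)$.

Equality holds for the $2^m$ sets $[i,j]_S$ formed from two disjoint tuples. These are the facets of a cross-polytope.

### 5.2 Box-norm estimator

In this subsection and the next, we estimate the subtensor on $I=I_1\times\cdots\times I_m$, where the $I_a$ are disjoint sets of size $n=\lfloor d/m\rfloor$. This suffices. To estimate an entry $e$, choose such a product containing $e$, order each $I_a$ at random, and run the procedure. By exchangeability, the expected squared error at $e$ equals the expected average squared error on $I$.

The box norm of a tensor $Z$ on $I$ is defined by

$$
\|Z\|_\Box^{2^m}=\operatorname{avg}_{i,j\in I}\prod_{S\subseteq[m]}Z([i,j]_S).
$$

It is a norm, and

$$
|\langle Z,b_1\cdots b_m\rangle|\le\|Z\|_\Box \tag{3}
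$$

whenever $|b_a|\le1$ and $b_a$ does not depend on coordinate $a$ (Green and Tao, 2010, Appendix B). Define the estimator by the convex program

$$
\hat\Theta^{\rm box}=\arg\min\big\{\|Z\|_2:\ \|Y-Z\|_\Box\le\tau\big\},\qquad \tau=\big((m+1)/n\big)^{1/2^m}.
$$

**Theorem 3 (Universal consistency).** For every hypergraphon $f$, $\operatorname{Risk}(\hat\Theta^{\rm box},f)\to0$ as $d\to\infty$. Uniformly over $\mathcal F(\alpha,L)$, the risk is $O(d^{-2^{1-m}\alpha/(q+2\alpha)})$.

### 5.3 Fiber projection algorithm for order three

Although $\Theta$ has high rank, each fiber $\Theta(\cdot,j,l)$ lies near a low-dimensional subspace. That subspace changes with $(j,l)$, and we see only one noisy vector from it. We learn all the subspaces together. The link between them is that a fixed entry of their approximate projection matrices, viewed as a function of $(j,l)$, has rank one.

For $u=(j,l)\in I_2\times I_3$, let $y_u=Y(\cdot,j,l)\in\mathbb R^{I_1}$. For a family $Q=(Q_u)$ of symmetric $n\times n$ matrices, let $Q[i,i']$ be the matrix whose $(j,l)$ entry is $Q_{(j,l)}(i,i')$. Put

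$$
\mathcal N(Q)=\sum_u\operatorname{tr}Q_u+\sqrt n\sum_{i\ne i'}\|Q[i,i']\|_* .
$$

For a large constant $C_0$, set $\varepsilon=C_0\sqrt{k^3\log n/n}$ and $B=C_0kn^{5/2}$. Solve the semidefinite program

$$
\max_{P,Q}\ \sum_uy_u^\top P_uy_u\quad\text{subject to}\quad 0\preceq P_u\preceq\mathrm{Id},\quad P_u\preceq Q_u\preceq(1+\varepsilon)P_u,\quad \mathcal N(Q)\le B. \tag{4}
$$

The estimator $\hat\Theta^{\rm FP}$ has fibers $\hat P_uy_u$.

**Theorem 4 (Error of fiber projection).** Let $m=3$, $k\le d^{1/4}$, and fix $\ell\ge0$. For every hypergraphon $f$,

$$
\operatorname{Risk}(\hat\Theta^{\rm FP},f)\lesssim\inf_{g\in\mathcal V(k,\ell)}\|f-g\|_2^2+\frac{k}{\sqrt d}+\frac{k^3\log d}{d}.
$$

In particular, for $\alpha>1/2$ and $k=\lfloor d^{1/(4\alpha+2)}\rfloor$,

$$
\sup_{f\in\mathcal F(\alpha,L)}\operatorname{Risk}(\hat\Theta^{\rm FP},f)\lesssim d^{-\frac{\alpha}{2\alpha+1}} .
$$

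At $\alpha=1/2$ this holds with an extra factor $\log d$.

Since $\gamma=1/2$ at order three, Theorem 4 matches both parts of Theorem 2 up to logarithms. For Lipschitz hypergraphons the common rate is $d^{-1/3}$, while the minimax rate is $d^{-3/4}$.

### 5.4 Spectral descent algorithm for arbitrary order

For each $m$-set $e$, fix disjoint *anchor* sets $I_1,\dots,I_m,J_1,\dots,J_m$ outside $e$, each of size $n=\lfloor(d-m)/(2m)\rfloor$. Write $I=\prod_aI_a$ and $J=\prod_aJ_a$. For a tensor $X$, define

$$
T_X(i,j)=\prod_{S\in\mathcal S}X([i,j]_S),\qquad i\in I\cup\{e\},\quad j\in J .
$$

This product runs over all facets of a cross-polytope except the two opposite facets $i$ and $j$. We also write $T_X$ for the operator from $L^2(J)$ to $L^2(I)$ given by $(T_Xv)(i)=\operatorname{avg}_jT_X(i,j)v(j)$.

A block signal of amplitude $\lambda$ gives this operator norm of order $\lambda^q$. Pure noise gives norm about $d^{-m/2}$. They balance at $\lambda^2=d^{-\gamma}$, the level in Theorem 2. Because a signal can have components of very different sizes, we apply the operator repeatedly to residuals.

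For $k\ge2$ and a large constant $C_1$, set

$$
R=k^q,\quad \eta=R^{-2(q+2)},\quad \delta=\eta^2,\quad \lambda_t=\sqrt R\,(1-\delta)^t,\quad \lambda_*=C_1R^2\delta^{-1}d^{-\gamma/2}\log d .
$$

If $\lambda_*>1$, return zero. Otherwise start from $\hat\Theta_0=0$ and repeat two stages while $\lambda_t\ge\lambda_*$.

1. **Spectral stage.** Put $X=(Y-\hat\Theta_t)/\lambda_t$. For each $e$, let $P$ project onto the right singular vectors of $T_X$ with singular values at least $\delta$. Compute
$$
v=P(X|_J),\qquad u(e)=\operatorname{avg}_{j\in J}T_X(e,j)v(j).
$$
2. **Rounding stage.** Sort the numbers $u(e)$, and cut the list at every gap larger than $20\sqrt R\,\delta$. Replace each number by the smallest one in its group, obtaining $\tilde u$. Round $\eta\lambda_t\tilde u$ to the nearest multiples of $1/d$, and add the result to $\hat\Theta_t$ to obtain $\hat\Theta_{t+1}$.

Let $\hat\Theta^{\rm SD}$ be the last iterate, clipped to $[0,1]$. There are at most $d$ rounds, so the running time is polynomial in $d$, uniformly in $k$. The first stage estimates a gradient direction of the box norm. The second keeps each iterate exactly constant on the unknown cells, which prevents errors from compounding.

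**Theorem 5 (Error of spectral descent).** For every $m\ge3$ and $k\ge2$,

$$
\sup_{f\in\mathcal B(k)}\operatorname{Risk}(\hat\Theta^{\rm SD},f)\lesssim k^{q(8q+20)}\,d^{-\frac{m}{2^m-2}}\log^2d .
$$

Thus Theorems 2 and 5 match up to logarithms whenever $k\ge\max(m,4)$ is at most polylogarithmic in $d$. The exponents for $m=3,4,5$ are $1/2$, $2/7$ and $1/6$.

## 6 Conclusion and discussion

Every hypergraphon model admits consistent polynomial-time estimation of its signal tensor. Latent variables on subsets nevertheless create a wide gap between the minimax rate and the low-degree barrier. We have reached that barrier for smooth tensors of order three and for block models of all orders.

Several questions remain. The computational exponent for Hölder classes is open when $m\ge4$ or $\alpha<1/2$. The power of $k$ in Theorem 5 is very large, and that algorithm is not meant for practical use. Finally, our algorithms are not themselves low-degree polynomials, and general conjectures that pass from low-degree to polynomial-time hardness have counterexamples (Mao, 2026). A reduction proving the rates of Theorem 2 would be valuable.

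## References

- Aldous (1981). Representations for partially exchangeable arrays of random variables. *J. Multivariate Anal.* 11.
- Babson, Hoffman and Kahle (2011). The fundamental group of random 2-complexes. *J. Amer. Math. Soc.* 24.
- Balasubramanian (2021). Nonparametric modeling of higher-order interactions via hypergraphons. *J. Mach. Learn. Res.* 22.
- Bandeira, Lucca, Nizić-Nikolac and van Handel (2025). Matrix chaos inequalities and chaos of combinatorial type. *STOC*.
- Chatterjee (2015). Matrix estimation by universal singular value thresholding. *Ann. Statist.* 43.
- Elek and Szegedy (2012). A measure-theoretic approach to the theory of dense hypergraphs. *Adv. Math.* 231.
- Fogelsanger (1988). *The generic rigidity of minimal cycles*. PhD thesis, Cornell University.
- Gao, Lu and Zhou (2015). Rate-optimal graphon estimation. *Ann. Statist.* 43.
- Goff, Klee and Novik (2011). Balanced complexes and complexes without large missing faces. *Ark. Mat.* 49.
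- Gowers (2007). Hypergraph regularity and the multidimensional Szemerédi theorem. *Ann. of Math.* 166.
- Gowers (2010). Decompositions, approximate structure, transference, and the Hahn–Banach theorem. *Bull. London Math. Soc.* 42.
- Green and Tao (2010). Linear equations in primes. *Ann. of Math.* 171.
- Haagerup and Pisier (1993). Bounded linear operators between $C^*$-algebras. *Duke Math. J.* 71.
- Haxell, Nagle and Rödl (2008). An algorithmic version of the hypergraph regularity method. *SIAM J. Comput.* 37.
- Hoover (1979). Relations on probability spaces and arrays of random variables. Preprint, Institute for Advanced Study.
- Kallenberg (1999). Multivariate sampling and the estimation problem for exchangeable arrays. *J. Theoret. Probab.* 12.
- Klee and Novik (2016). Lower bound theorems and a generalized lower bound conjecture for balanced simplicial complexes. *Mathematika* 62.
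- Lee and Wang (2021). Statistical and computational efficiency for smooth tensor estimation with unknown permutations. arXiv:2111.04681.
- Lee and Wang (2023). Statistical and computational rates in high rank tensor estimation. arXiv:2304.04043.
- Linial and Meshulam (2006). Homological connectivity of random 2-complexes. *Combinatorica* 26.
- Luo and Gao (2024). Computational lower bounds for graphon estimation via low-degree polynomials. *Ann. Statist.* 52.
- Mao (2026). The polynomial-time low-degree conjecture is false. arXiv:2607.20318.
- Oba (2023). Rigidity of balanced minimal cycle complexes. arXiv:2310.05005.
- Schramm and Wein (2022). Computational barriers to estimation from low-degree polynomials. *Ann. Statist.* 50.
- Tropp (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.
- Xu (2018). Rates of convergence of spectral methods for graphon estimation. *ICML*.

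# Appendix

## A Proofs of main theorems

We use two facts repeatedly. First,

$$
\gamma\min(2^s-1,q)\le s,\qquad 0\le s\le m. \tag{5}
$$

This is an equality at $s=0$ and $s=m$. Otherwise $(2^s-1)/s\le q/(2(m-1))\le q/m$.

Second, let $w$ have independent centered coordinates bounded by one, and let $\Pi$ be a fixed orthogonal projection. Hoeffding's inequality and a net argument give

$$
\mathbb P\big(\|\Pi w\|_F^2>C(\operatorname{rank}\Pi+x)\big)\le e^{-x}. \tag{6}
$$

We also use the standard matrix Hoeffding, Chernoff and Bernstein inequalities (Tropp, 2012).

### A.1 A hard hypergraphon

Let $K=4^b\ge4$ and $G=\mathbb F_2^{2b}$. Define

$$
\beta(z)=(-1)^{z_1z_{b+1}+\cdots+z_bz_{2b}},\qquad z\in G.
$$

All Fourier coefficients of $\beta$ equal $\pm K^{-1/2}$. Consequently its variance is $1-1/K$, and two distinct translates of $\beta$ disagree on half of $G$.

We will choose weights $\psi,\varphi_1,\dots,\varphi_m:[0,1]\to[0,1]$ and a label map $z:[0,1]\to G$ with three properties:

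- The $\varphi_a$ have disjoint supports.
- Each weight equals one on a set of measure at least a positive constant.
- For uniform $\xi$, the label $z(\xi)$ is uniform and independent of $\psi(\xi)$.

For $0<\lambda\le1/4$, define the hypergraphon

$$
f(x)=\frac12+\lambda\Big(\sum_{\pi}\prod_{a=1}^m\varphi_{\pi(a)}(x_{\{a\}})\Big)\Big(\prod_{|S|=m-1}\psi(x_S)\Big)\,\beta\Big(\sum_{|S|=m-1}z(x_S)\Big), \tag{7}
$$

where $\pi$ ranges over the permutations of $[m]$.

*Smooth version.* Fix a smooth function $\varphi$ with values in $[0,1]$, compactly supported in $(0,1)$ and equal to one on $[1/4,3/4]$. Put $\varphi_a(x)=\varphi(mx-a+1)$ and $\psi(x)=\varphi(Kx\bmod1)$. Let $z$ label the $K$ equal intervals bijectively. Derivatives of $f$ of order $j\ge1$ are $O(\lambda K^j)$. Hence $f\in\mathcal F(\alpha,L)$ when $\lambda\le cK^{-\alpha}$.

*Block version.* For $k\ge\max(m,4)$, let $K$ be the largest power of four not exceeding $k$. Let the $\varphi_a$ be indicators of disjoint unions of $\lfloor k/m\rfloor$ grid intervals. Let $\psi$ be the indicator of the first $K$ grid intervals. Let $z$ label those intervals bijectively and be uniform on the rest of $[0,1]$. Then $f\in\mathcal B(k)$.

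In both versions,

$$
\Theta(e)=\tfrac12+\lambda a_e\beta(y_e),\qquad y_e=\sum_{A\subset e,\ |A|=m-1}z_A,\qquad z_A=z(\xi_A). \tag{8}
$$

Here $a_e\in[0,1]$ depends only on the vertex variables and the values $\psi(\xi_A)$. Given these, the $z_A$ are independent and uniform. Also $\mathbb P(a_e=1)\ge c$. Give vertex $i$ color $a$ if $\varphi_a(\xi_i)>0$, and color the remaining vertices arbitrarily. Then $a_e=0$ unless $e$ is rainbow.

### A.2 Proof of Theorem 1

**Upper bounds.** The candidate tensors form a union of $M$ subspaces of dimension $O(k^q)$, where $\log M\lesssim d^{m-1}\log|\mathcal X|$. Condition on $\xi$ and fix a candidate $Z$. Optimality gives

$$
\|\hat\Theta-Z\|_F\le2\|\Theta-Z\|_F+2\max_U\|\Pi_UW\|_F,
$$

where $U$ ranges over those subspaces enlarged by $Z$. By (6) and a union bound, the risk is at most a constant times

$$
\mathbb E\min_Z\|\Theta-Z\|_2^2+\frac{k^q}{d^m}+\frac{\log|\mathcal X|}{d}.
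$$

For $\mathcal B(k)$, take $\ell=0$ and let $\mathcal X$ be the interval midpoints. The first term vanishes. For $\mathcal F(\alpha,L)$, take a grid of mesh $d^{-1/\min(\alpha,1)}$. By (2), the first term is $O(k^{-2\alpha}+d^{-2})$. Choose $k=\lfloor d^{m/(q+2\alpha)}\rfloor$.

**Nonparametric rate.** Let $k\le d^\gamma$. The permutations of $[m]$ divide the cells into $\asymp k^q$ orbits $o$, each with at most $m!$ cells. In the block case, let $b_o$ be the indicator of the union of the cells in $o$. In the smooth case, multiply it by $\prod_S\varphi(kx_S\bmod1)$. Consider

$$
f=\tfrac12+\lambda\sum_o\omega_ob_o,\qquad \lambda^2=ck^q/d^m,
$$

with independent uniform signs $\omega_o$ and a small constant $c$. These functions belong to $\mathcal B(k)$ in the block case. In the smooth case they belong to $\mathcal F(\alpha,L)$ for $k=\lfloor d^{m/(q+2\alpha)}\rfloor$.

Reveal $\xi$, and put $N_o=\sum_eb_o(\xi(e))^2$. Flipping $\omega_o$ changes the law of $Y$ by Kullback–Leibler divergence $O(\lambda^2N_o)$. By Assouad's argument, the expected sum of squared errors is at least a constant times

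$$
\sum_o\mathbb E\big[\lambda^2N_o\mathbf 1\{\lambda^2N_o\le1\}\big]\ge\sum_o\big(\lambda^2\mathbb EN_o-\lambda^4\mathbb EN_o^2\big).
$$

We have $\mathbb EN_o\asymp d^mk^{-q}$. If $|e\cap e'|=s<m$, then $e$ and $e'$ share $2^s-1$ latent variables. By (5),

$$
\mathbb E\big[b_o(\xi(e'))^2\mid\xi(e)\big]\le m!\,k^{-q+2^s-1}\le m!\,k^{-q}d^s .
$$

There are $O(d^{m-s})$ such $e'$. The term $e'=e$ is at most $1\le d^mk^{-q}$. Thus $\mathbb EN_o^2\lesssim d^mk^{-q}\,\mathbb EN_o$. For small $c$, the risk is $\gtrsim\lambda^2$.

**Latent variable rate.** Use (7) with $\lambda^2=c\log K/d$. In the smooth case take $K\asymp d^{1/(2\alpha+1)}$, so that $\lambda K^\alpha\to0$.

Fix $A=\{i_1,\dots,i_{m-1}\}$. Reveal $\psi(\xi_A)$ and every latent variable except $\xi_A$. The label $z_A$ remains uniform, and it affects only the entries

$$
\Theta(A\cup\{j\})=\tfrac12+\lambda a_j\beta(z_A+y'_j),\qquad j\notin A,
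$$

where $a_j$ and $y'_j$ are known.

With probability bounded below, $\psi(\xi_A)=1$ and $\varphi_a(\xi_{i_a})=1$ for all $a<m$. Given latent variables inside $A$ with this property, the pairs $(a_j,y_j')$ are independent and identically distributed. Moreover, $y'_j$ is uniform and independent of $a_j$, and $\mathbb P(a_j=1)$ is bounded below.

By Hoeffding's inequality, with probability at least $1-K^2e^{-c'd}$ the $K$ possible signal vectors have pairwise squared distances $\gtrsim\lambda^2d$. Their pairwise divergences are $O(\lambda^2d)$. For small $c$, Fano's inequality shows that the expected sum of squared errors on these entries is $\gtrsim\lambda^2d$. Summing over $A$ gives risk $\gtrsim\log K/d$. ∎

### A.3 Proof of Theorem 2

We use the following case of the binary-observation bound of Schramm and Wein (2022). Suppose $\Theta$ is random with entries in $[1/4,3/4]$, and the $Y(e)$ are conditionally independent Bernoulli variables with means $\Theta(e)$. Then every polynomial $p$ of degree at most $D$ satisfies

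$$
\mathbb E\big(p(Y)-\Theta(e_0)\big)^2\ge\operatorname{Var}\Theta(e_0)-\sum_{1\le|H|\le D}16^{|H|}\kappa_H^2 . \tag{9}
$$

Here $H$ ranges over sets of entries, and $\kappa_H$ is the joint cumulant of $\Theta(e_0)$ and $(\Theta(e))_{e\in H}$.

Take (7) with $K\le d^{\gamma/2}$ and

$$
\lambda^2=\epsilon Kd^{-\gamma},\qquad \epsilon=cD^{-(m+2)} .
$$

Condition on the vertex variables and all $\psi(\xi_A)$. By (8), $\operatorname{Var}\Theta(e_0)\ge\frac34\lambda^2a_{e_0}^2$. Write $H=\{e_1,\dots,e_t\}$, and let $r$ be the rank of $\partial e_0,\dots,\partial e_t$.

**Vanishing cumulants.** If some $e_s$ is not rainbow, then $\kappa_H=0$. The variable $y_e$ is the image of $\partial e$ under a uniformly random linear map into $G$. The restrictions of that map to two subspaces meeting only at zero are independent. Hence $\kappa_H=0$ also when $e_0,\dots,e_t$ is not connected.

For the remaining $H$, connectedness forces a linear dependence, so $r\le t$. By Lemma 1, $H$ uses at most $\gamma(r-1)\le t$ vertices outside $e_0$. The number of these $H$ with given $t,r$ is therefore at most

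$$
(t+1)\,d^{\gamma(r-1)}(m+t)^{mt}. \tag{10}
$$

**Size of a cumulant.** Expand each $\beta(y_{e_s})$ in the characters $(-1)^{u_s\cdot y_{e_s}}$, $u_s\in G$. A product of these characters has mean one if the corresponding sum of $u_s\otimes\partial e_s$ is zero, and mean zero otherwise. By the moment-cumulant formula, their joint cumulant vanishes unless $\sum_{s=0}^tu_s\otimes\partial e_s=0$. This equation has $K^{t+1-r}$ solutions.

The same formula bounds each cumulant by the number of ordered partitions of $t+1$ objects, which is at most $(t+1)^{t+1}$. Each product of Fourier coefficients has modulus $K^{-(t+1)/2}$. Thus

$$
\kappa_H^2\le\lambda^{2t+2}a_{e_0}^2(t+1)^{2t+2}K^{t+1-2r}. \tag{11}
$$

**Summation.** Since $r\le t$ and $K^2\le d^\gamma$,

$$
\lambda^{2t}K^{t+1-2r}d^{\gamma(r-1)}=\epsilon^tK^{-1}(K^2d^{-\gamma})^{t-r+1}\le\epsilon^t .
$$

By (10) and (11), the sum in (9) is at most

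$$
\lambda^2a_{e_0}^2\sum_{t=1}^D(CD^{m+2}\epsilon)^t\le\tfrac14\lambda^2a_{e_0}^2
$$

for small $c$. Removing the conditioning and averaging over $e_0$ gives risk $\gtrsim\lambda^2$.

In the block case, $K\asymp k$. In the smooth case, take $K$ to be the largest power of four not exceeding $d^{\gamma/(2\alpha+1)}$. Then $K\le d^{\gamma/2}$ because $\alpha\ge1/2$. Also $\lambda^2\le cK^{-2\alpha}$, so $f\in\mathcal F(\alpha,L)$. ∎

### A.4 Proof of Theorem 3

Condition on $\xi$. In $\|W\|_\Box^{2^m}$, the pairs $(i,j)$ that agree in some coordinate contribute at most $m/n$. Every other term is a product of distinct independent centered variables, and is orthogonal to all but $2^m$ such terms. Their total contribution has second moment at most $2^mn^{-2m}$. So $\|W\|_\Box\le\tau$ with probability $1-O(n^{2-2m})$.

On this event $\Theta$ is feasible. Put $\Delta=\Theta-\hat\Theta^{\rm box}$. Then $\|\Delta\|_\Box\le2\tau$. The inequality $\|\hat\Theta^{\rm box}\|_2\le\|\Theta\|_2$ gives $\|\Delta\|_2^2\le2\langle\Theta,\Delta\rangle$.

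Let $g$ be a block hypergraphon or the Taylor approximation in (2). It is a sum of $O(k^q)$ products of uniformly bounded functions of single coordinates. Every $S\in\mathcal S$ misses some $a\in[m]$, so (3) applies to each product. Therefore

$$
\|\Delta\|_2^2\le2\|\Theta-\Theta_g\|_2\|\Delta\|_2+Ck^q\tau .
$$

Off the event the loss is at most four, since $Y$ is always feasible. The risk is thus $O(\|f-g\|_2^2+k^q\tau)$. For consistency, let $d\to\infty$ and then $k\to\infty$. For the rate, balance $k^{-2\alpha}$ with $k^q\tau$. ∎

### A.5 Proof of Theorem 4

Let $\theta_u$ and $w_u$ be the fibers of $\Theta$ and $W$.

**Uniform control of the noise.** Given $\xi$, for $i\ne i'$ each of the matrices

$$
\big(W(i,j,l)W(i',j,l)\big)_{j,l},\qquad \big(W(i,j,l)\Theta(i',j,l)\big)_{j,l}
$$

has independent centered entries bounded by one. By a net argument, all of them have operator norm $O(\sqrt n)$ with probability $1-O(n^2e^{-n})$.

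Let $(P,Q)$ be feasible in (4). Bound the terms $i\ne i'$ by nuclear-norm duality and the terms $i=i'$ by the traces. This gives

$$
\sum_uw_u^\top Q_uw_u+\Big|\sum_uw_u^\top Q_u\theta_u\Big|\lesssim\mathcal N(Q)\le B .
$$

In particular, $\sum_uw_u^\top P_uw_u\lesssim B$. Since $0\preceq Q_u-P_u\preceq\varepsilon P_u$, Cauchy–Schwarz gives

$$
|w_u^\top(Q_u-P_u)\theta_u|\le\sqrt{\varepsilon\,w_u^\top P_uw_u}\,\sqrt{\varepsilon n}\le w_u^\top P_uw_u+\varepsilon^2n .
$$

Hence, simultaneously for all feasible pairs,

$$
\Big|\sum_u\big(y_u^\top P_uy_u-\theta_u^\top P_u\theta_u\big)\Big|\lesssim B+\varepsilon^2n^3. \tag{12}
$$

**A feasible oracle.** Let $\phi(x)\in\mathbb R^{k(\ell+1)}$ list the orthonormal Legendre polynomials of degree at most $\ell$ on the $k$ intervals. The kernel $\Gamma(x,x')=\phi(x)^\top\phi(x')$ is $O(k)$, and vanishes unless $x,x'$ lie in the same interval. For $u=(j,l)$, let $\Phi_u$ have rows

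$$
n^{-1/2}\phi(\xi_i)\otimes\phi(\xi_{ij})\otimes\phi(\xi_{il}),\qquad i\in I_1 .
$$

These rows are independent and have squared length $O(k^3/n)$, and $\mathbb E\,\Phi_u^\top\Phi_u=\mathrm{Id}$. For large $C_0$, matrix Chernoff gives $\|\Phi_u^\top\Phi_u-\mathrm{Id}\|\le\varepsilon/3$ for all $u$, with probability $1-O(1/n)$.

Let $P_u^*$ project onto the column space of $\Phi_u$, and put $Q_u^*=\Phi_u\Phi_u^\top/(1-\varepsilon/3)$. Since $\varepsilon\le1$ for large $d$, we have $P_u^*\preceq Q_u^*\preceq(1+\varepsilon)P_u^*$ and $\operatorname{tr}Q_u^*\lesssim k^3$. Moreover,

$$
Q^*[i,i'](j,l)=\frac{\Gamma(\xi_i,\xi_{i'})}{n(1-\varepsilon/3)}\,\Gamma(\xi_{ij},\xi_{i'j})\,\Gamma(\xi_{il},\xi_{i'l}),
$$

which is a matrix of rank at most one.

With probability $1-O(1/n)$, every interval contains at most $2n/k$ members of each of the families $(\xi_i)_i$, $(\xi_{ij})_j$ and $(\xi_{il})_l$. Then at most $2n^2/k$ of the matrices $Q^*[i,i']$ are nonzero. Each has nuclear norm $\lesssim(k/n)\sqrt{nk}\sqrt{nk}=k^2$. Thus

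$$
\mathcal N(Q^*)\lesssim n^2k^3+kn^{5/2}\lesssim kn^{5/2},
$$

and $(P^*,Q^*)$ is feasible for large $C_0$.

**Conclusion.** For $g\in\mathcal V(k,\ell)$, the fiber of $\Theta_g$ at $u$ lies in the column space of $\Phi_u$. Optimality of $\hat P$ and (12) therefore give

$$
\sum_u\theta_u^\top(\mathrm{Id}-\hat P_u)\theta_u\le\|\Theta-\Theta_g\|_F^2+C(B+\varepsilon^2n^3).
$$

Since $0\preceq\hat P_u\preceq\mathrm{Id}$,

$$
\|\hat P_uy_u-\theta_u\|_F^2\le2\theta_u^\top(\mathrm{Id}-\hat P_u)\theta_u+2w_u^\top\hat P_uw_u .
$$

Sum over $u$, divide by $n^3$ and take expectations. The exceptional events have probability $O(1/n)$, and the loss is always at most four. This proves the first bound. The Hölder rates follow from (2). ∎

### A.6 Proof of Theorem 5

We show that the risk is $O(\lambda_*^2)$. This is immediate if $\lambda_*>1$, so assume $\lambda_*\le1$. Then $R\le d$, and the number of rounds is at most $1+\delta^{-1}\log d\le d$.

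**The dual function.** Let $h$ be a symmetric step function with $\|h\|_\infty\le1$. For vertex-disjoint tuples $i,j$, define

$$
\Lambda_h(\xi(i),\xi(j))=\mathbb E\big[T_{\Theta_h}(i,j)\mid\xi(i),\xi(j)\big],\qquad \mathcal Dh(x)=\int\Lambda_h(x,y)h(y)\,dy .
$$

The kernel $\Lambda_h$ is a step function in each argument, and $\mathcal Dh$ is a symmetric step function. Both are bounded by one. We claim that

$$
\langle h,\mathcal Dh\rangle\ge(\|h\|_\infty/R)^{q+2}. \tag{13}
$$

To see this, sample $\Theta_h$ on a product of $m$ disjoint sets of size $N$. Let $b$ indicate a cell on which $|h|$ is largest. By Jensen's inequality and (3),

$$
(\|h\|_\infty/R)^{2^m}=|\mathbb E\langle\Theta_h,\Theta_b\rangle|^{2^m}\le\mathbb E\|\Theta_h\|_\Box^{2^m}=\langle h,\mathcal Dh\rangle+O(1/N).
$$

Letting $N\to\infty$ proves (13).

**Lemma 2 (Accuracy of the spectral stage).** Assume $\lambda_*\le1$ and put $p=(m+6)R\log d$. Fix $f\in\mathcal B(k)$, a symmetric step function $g$, and $\lambda\ge\lambda_*$ such that $h=(f-g)/\lambda$ satisfies $\|h\|_\infty\le1$. Run the spectral stage on $X=(Y-\Theta_g)/\lambda$. For each $e$, with probability $1-O(e^{-p})$,

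$$
|u(e)-\mathcal Dh(\xi(e))|\le\epsilon_0:=10\sqrt R\,\delta .
$$

The proof is in Appendix B.2. Let $\mathcal G$ be the set of symmetric step functions with values in $d^{-1}\mathbb Z\cap[-2\sqrt R,2\sqrt R]$. It has at most $d^{3R}$ members. By a union bound, with probability $1-O(d^{-2})$ the conclusion of Lemma 2 holds for every $e$, every scale $\lambda_t\ge\lambda_*$, and every $g\in\mathcal G$ with $\|f-g\|_\infty\le\lambda_t$. We work on this event, which permits $g$ to depend on the data.

**Induction.** We show that

$$
\hat\Theta_t=\Theta_{g_t}\quad\text{for some }g_t\in\mathcal G\text{ with }\|f-g_t\|_2\le\lambda_t/\sqrt R . \tag{14}
$$

This holds at $t=0$. Assume it at $t$, and put $h=(f-g_t)/\lambda_t$. Each cell has measure $1/R$, so $\|h\|_\infty\le\sqrt R\|h\|_2\le1$.

The values $u(e)$ lie in at most $R$ intervals of length $2\epsilon_0$. Two entries with the same value of $\mathcal Dh$ cannot be separated by a gap larger than $2\epsilon_0$, so they fall in the same group. Each group has diameter at most $4R\epsilon_0$. Hence $\tilde u=\Theta_{\tilde h}$ for a symmetric step function $\tilde h$ with $\|\tilde h-\mathcal Dh\|_\infty\le5R\epsilon_0$. On orbits of cells that contain no sample, we take $\tilde h=\mathcal Dh$.

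It follows that $\hat\Theta_{t+1}=\Theta_{g_{t+1}}$ for a symmetric step function $g_{t+1}$ with values in $d^{-1}\mathbb Z$. Since $R\ge64$ and $\eta\le R^{-16}$,

$$
\Big\|\frac{f-g_{t+1}}{\lambda_t}-(h-\eta\mathcal Dh)\Big\|_\infty\le50R^{3/2}\eta\delta+\frac1{d\lambda_t}\le\delta .
$$

Write $s=\|h\|_2\le R^{-1/2}$. By (13),

$$
\|h-\eta\mathcal Dh\|_2^2\le s^2-2\eta(s/R)^{q+2}+\delta .
$$

If $s\ge1/R$, the right side is at most $s^2-\delta$. Otherwise it is at most $R^{-2}+\delta$. In both cases it is at most $1/R-\delta$. Therefore

$$
\|f-g_{t+1}\|_2\le\frac{\lambda_t}{\sqrt R}\Big(1-\frac{R\delta}2+\sqrt R\,\delta\Big)\le\frac{\lambda_{t+1}}{\sqrt R}.
$$

This also gives $\|g_{t+1}\|_\infty\le1+\sqrt R$, so $g_{t+1}\in\mathcal G$. Thus (14) holds at $t+1$.

At termination, $\|f-g_t\|_\infty\le\lambda_t<\lambda_*$. Clipping cannot increase the error and bounds the loss by one off our event. The risk is at most $\lambda_*^2+O(d^{-2})$. Finally, $\lambda_*^2=C_1^2R^{8q+20}d^{-\gamma}\log^2d$. ∎

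## B Technical lemmas

### B.1 Proof of Lemma 1

For a family $F$ of $m$-sets, put $\partial F=\sum_{e\in F}\partial e$. Call $F$ a *cycle* if $\partial F=0$, and a *circuit* if it is a minimal nonempty cycle.

We use Corollary 4.4 of Oba (2023), over $\mathbb F_2$. It states that if $m\ge3$ and a circuit of rainbow $m$-sets covers $v$ vertices and $E$ pairs of vertices, then

$$
2E\ge3(m-1)v-2m(m-1). \tag{15}
$$

We convert this into a count of $m$-sets by averaging over links, as in the classical McMullen–Perles–Walkup reduction.

**Lemma 3 (Size of a circuit).** For $m\ge2$, a circuit of $N$ rainbow $m$-sets on $v$ vertices satisfies

$$
N-2\ge\frac{2^m-2}{m}(v-m).
$$

*Proof.* For $m=2$, a circuit is a graph cycle and $N=v$. Let $m\ge3$ and use induction.

The *link* of a vertex $w$ consists of the sets $e\setminus\{w\}$ for members $e$ containing $w$. It is a cycle. If it is not a circuit, split it into two nonempty cycles. In the members corresponding to the second cycle, replace $w$ by a new vertex of the same color. The resulting family is a cycle. Merging the two vertices maps its subcycles to subcycles of the original, so it is a circuit. It has the same $N$ and one more vertex. Repeating this finitely often, we may assume that every link is a circuit.

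The link of $w$ has $\deg w$ vertices, where $\sum_w\deg w=2E$. By induction and (15),

$$
\begin{aligned}
mN&\ge\sum_w\Big(2+\frac{2^{m-1}-2}{m-1}\big(\deg w-(m-1)\big)\Big)\\
&\ge2v+(2^m-4)(v-m)=2m+(2^m-2)(v-m).\qquad∎
\end{aligned}
$$

*Proof of Lemma 1.* Our notion of connectedness is that of the matroid of the vectors $\partial e$. Hence any two elements of the list lie in a common minimal dependent sublist. If they are distinct as sets, this sublist has no repeated set and is a circuit.

Fix a member $e_0$. For a vertex set $O\supseteq e_0$, let $r(O)$ be the rank of the members contained in $O$. Then $r(e_0)=1$. It suffices to prove the following: if some member is not contained in $O$, we can add $s\ge1$ covered vertices to $O$ and increase $r(O)$ by at least $s/\gamma$.

Choose a circuit $C$ containing $e_0$ and a member not contained in $O$. Call a family *closed* if none of its members is contained in $O$ and its boundary is supported on subsets of $O$. The members of $C$ not contained in $O$ form a nonempty closed family. Let $F$ be a minimal nonempty closed subfamily, and let $s$ be its number of vertices outside $O$.

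Since $e_0\notin F$, minimality of $C$ gives $\partial F\ne0$. Since $\partial\partial F=0$, the support of $\partial F$ contains at least two distinct $(m-1)$-sets. Thus $F$ has at least $m$ vertices in $O$.

Make a copy $F'$ of $F$ by duplicating its $s$ outside vertices, preserving colors. Then $F\cup F'$ is a cycle with $2|F|$ members. In any subcycle, the part in $F$ is closed, because no member of $F'$ contains an original outside vertex. That part is therefore empty or all of $F$. The same holds for $F'$. As $\partial F\ne0$, it follows that $F\cup F'$ is a circuit. It covers at least $2s+m$ vertices, so Lemma 3 gives

$$
|F|-1\ge s/\gamma .
$$

Finally, delete from each boundary vector the coordinates indexed by subsets of $O$. The members contained in $O$ become zero. The members of $F$ become a minimal dependent family, of rank $|F|-1$. Adding the $s$ vertices to $O$ therefore raises $r(O)$ by at least $|F|-1$. ∎

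### B.2 Proof of Lemma 2

We need the iterated noncommutative Khintchine inequality (Haagerup and Pisier, 1993; Bandeira et al., 2025), in the following form.

**Lemma 4 (Matrix chaos).** Let $w^{(a)}_s$, $a\in[t]$, be independent centered variables bounded by one, and let $A_{s_1,\dots,s_t}$ be fixed matrices. For $\mathcal R\subseteq[t]$, let $A_{[\mathcal R]}$ be the block matrix with block rows indexed by $(s_a)_{a\in\mathcal R}$ and block columns by $(s_a)_{a\notin\mathcal R}$. Suppose $t=O(1)$, all dimensions are $d^{O(1)}$, and $p\ge\log d$. Then, with probability at least $1-e^{-p}$,

$$
\Big\|\sum w^{(1)}_{s_1}\cdots w^{(t)}_{s_t}A_{s_1,\dots,s_t}\Big\|\lesssim p^{t/2}\max_{\mathcal R}\|A_{[\mathcal R]}\| .
$$

*Proof.* By Markov's inequality, it suffices to bound the $L^p$ norm of the left side. For $t=1$, integrate the matrix Hoeffding tail bound. For larger $t$, apply this case to the last family, conditionally on the others. Bound the resulting maximum of two norms by their sum, and apply induction to each. ∎

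*Proof of Lemma 2.* Write $Z=\Theta_h$, so that $X=Z+W/\lambda$. Put $\bar T(i,j)=\Lambda_h(\xi(i),\xi(j))$ and

$$
\rho=p\,n^{-\gamma/2}/\lambda_* .
$$

Then $pn^{-1/2}\le\rho\lesssim\delta/(C_1R)$. By taking $C_1$ large, we make each $O(\rho)$ term below at most $\delta/(4R)$. Each probabilistic bound below holds with probability $1-O(e^{-p})$.

**Step 1: observation noise.** Condition on $\xi$ and expand

$$
T_X-T_Z=\sum_{\emptyset\ne\mathcal A\subseteq\mathcal S}\lambda^{-|\mathcal A|}M_{\mathcal A},\qquad M_{\mathcal A}(i,j)=c_{\mathcal A}(i,j)\prod_{S\in\mathcal A}W([i,j]_S),
$$

where $|c_{\mathcal A}|\le1$. Different sets $S$ use disjoint families of observations, so Lemma 4 applies.

For $\mathcal R\subseteq\mathcal A$, put $A=\bigcup_{S\in\mathcal R}S$ and $B=\bigcup_{S\in\mathcal A\setminus\mathcal R}S^c$. The nonzero rows of the corresponding block matrix are indexed by $(i,j_A)$, and its nonzero columns by $(j,i_B)$. It is block diagonal, with one block for each $(i_B,j_A)$. Each block has size $n^{m-|B|}\times n^{m-|A|}$ and entries bounded by $n^{-m}$. Its norm is therefore at most $n^{-(|A|+|B|)/2}$.

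By (5), $|A|\ge\gamma|\mathcal R|$ and $|B|\ge\gamma|\mathcal A\setminus\mathcal R|$. Thus $\lambda^{-|\mathcal A|}\|M_{\mathcal A}\|\lesssim\rho^{|\mathcal A|}$, and $\|T_X-T_Z\|\lesssim\rho$.

Next condition also on all observations inside the anchors. This fixes $v$. The variables $W([e,j]_S)$ remain independent and centered, since each involves a vertex of $e$. Put $A=\bigcup_{S\in\mathcal A}S$. By Cauchy–Schwarz, the coefficients of the scalar chaos $\operatorname{avg}_jM_{\mathcal A}(e,j)v(j)$ have Euclidean norm at most $n^{-|A|/2}\|v\|_2$. This bounds every block matrix in Lemma 4. Using (5) again,

$$
\big|\operatorname{avg}_j(T_X-T_Z)(e,j)v(j)\big|\lesssim\rho\|v\|_2 .
$$

**Step 2: mixed latent variables.** The kernel $\bar T$ is obtained from $T_Z$ by averaging over the variables $\xi_{i_A\cup j_B}$, where $A,B$ are disjoint and nonempty and $|A|+|B|<m$. Reveal these variables one type $(A,B)$ at a time. This writes $T_Z-\bar T$ as a bounded number of martingale increments.

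Given the past, the increment of type $(A,B)$ consists of $n^{|A|}\times n^{|B|}$ independent centered blocks. Each has operator norm at most $2n^{-(|A|+|B|)/2}\le2/n$. Both matrix variances are at most $4/n$. Matrix Bernstein gives $\|T_Z-\bar T\|\lesssim pn^{-1/2}\le\rho$.

For the row $e$, condition on $\xi(e)$ and on all latent variables and observations inside the anchors. This fixes $v$, while the mixed variables $\xi_{e_A\cup j_B}$ remain independent and uniform. The increment of type $(A,B)$ in $\operatorname{avg}_j(T_Z-\bar T)(e,j)v(j)$ is a sum of conditionally independent centered terms indexed by $j_B$. Their bounds have sum of squares at most $4n^{-|B|}\|v\|_2^2$. Hoeffding's inequality bounds the increment by $O(\rho)\|v\|_2$.

Combining Steps 1 and 2,

$$
\|T_X-\bar T\|\le\frac\delta2,\qquad \big|\operatorname{avg}_j(T_X-\bar T)(e,j)v(j)\big|\le\frac\delta2\|v\|_2 . \tag{16}
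$$

**Step 3: cell frequencies.** Cyclic shifts partition $I$ into $n^{m-1}$ groups of $n$ vertex-disjoint tuples. Within a group, the vectors $\xi(i)$ are independent and uniform. The same holds for $J$. By Hoeffding's inequality and a union bound, every cell has frequency $1/R+O(\rho)$ in both $I$ and $J$. So all these frequencies are within $\delta/(4R)$ of $1/R$.

**Step 4: the projection.** The operator $\bar T$ has rank at most $R$ and norm at most one. By (16),

$$
\operatorname{rank}P\le R,\qquad \|\bar T(\mathrm{Id}-P)\|\le2\delta .
$$

The operator $T_X$ uses no entry indexed by $J$ itself. Given $\xi$, the projection $P$ is therefore independent of $W|_J$. By (6),

$$
\|v-P(Z|_J)\|_2\lesssim\lambda^{-1}\sqrt{p/n^m}\le\rho .
$$

Consequently $\|v\|_2\le2$ and $\|\bar T(v-Z|_J)\|_2\le3\delta$.

The last bound says that the step function

$$
x\mapsto\operatorname{avg}_j\Lambda_h(x,\xi(j))\big(v(j)-Z(j)\big)
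$$

has root mean square at most $3\delta$ on the points $\xi(i)$, $i\in I$. Every cell has frequency at least $1/(2R)$ there. The function is thus bounded everywhere by $3\sqrt{2R}\,\delta$.

By Step 3 for $J$, the average $\operatorname{avg}_j\Lambda_h(x,\xi(j))Z(j)$ is within $\delta$ of $\mathcal Dh(x)$ for every $x$. Taking $x=\xi(e)$ and using (16), we obtain

$$
|u(e)-\mathcal Dh(\xi(e))|\le\delta+3\sqrt{2R}\,\delta+\delta\le10\sqrt R\,\delta .\qquad∎
$$
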